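\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Mackey functors and Goodwillie calculus\\ on an arbitrary pointed source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bb}{\mathbb}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mb{C}}
\newcommand{\D}{\mb{D}}
\newcommand{\E}{\mb{E}}
\newcommand{\F}{\mc{F}}
\newcommand{\T}{\bb{T}}
\newcommand{\R}{\mc{R}}
\newcommand{\Spc}{\mc{S}}
\newcommand{\Sp}{\mb{Sp}}
\newcommand{\Psh}{\mb{Psh}}
\newcommand{\Mack}{\mb{Mack}}
\newcommand{\Alg}{\mb{Alg}}
\newcommand{\LMod}{\mb{LMod}}
\newcommand{\RMod}{\mb{RMod}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\iy}{\infty}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\inc}{\subseteq}
\newcommand{\angs}[1]{\langle #1\rangle}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Exc}{Exc}
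\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\cre}{cr}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{definition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{exa}[subsection]{Example}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{rec}[subsection]{Recollection}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{thm}[subsection]{Theorem}

\begin{document}
\maketitle

\begin{abstract}
Glasman identified $n$-excisive functors on spectra with Mackey functors on finite sets and surjections. We extend this classification to every pointed presentable source. When the source is described by spans, as genuine $G$-spectra and algebras over a unital operad are, we obtain all Mackey functors on an explicit category of surjections. In general we obtain those which satisfy the relations in a presentation of the source. For modules over any ring spectrum $R$, the answer is also the category of modules over a norm of $R$ in Glasman's Mackey functors. Finally, we show that functors to an unstable target are coalgebras in Mackey functors.
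\end{abstract}

\section{Introduction}

In this paper we use Mackey functors to classify $n$-excisive functors \cite{Goo03} out of an arbitrary pointed presentable $\iy$-category. The model is Glasman's theorem \cite{Gla16}: $n$-excisive functors from spectra to a stable presentable $\iy$-category $\E$ are $\E$-valued Mackey functors on the category of sets with at most $n$ elements and surjections. Barthel, Hilman and Konovalov \cite{BHK} recently made that equivalence symmetric monoidal and extended it to functors of several spectra. In both works, the source in the classification is $\Sp$ or a finite power of it. We remove this restriction, and we also allow unstable targets.

The indexing categories arise as follows. Let $T$ be a small $\iy$-category, whose objects we think of as orbits, and let $\F_T$ be its finite coproduct completion. A \emph{Burnside triple} $\T$ on $T$ specifies which maps of $\F_T$ may serve as the two legs of a span. It has a pointed category $\Spc(\T)$ of models in spaces. If it is \emph{semiadditive}, meaning that addition is one of its transfers, we also consider its category $\Sp(\T)$ of models in spectra. Pointed presheaves, pointed $G$-spaces and genuine $G$-spectra are examples. From $\T$ we build a semiadditive triple $\T_n$. Its orbits are the coproducts of at most $n$ orbits of $T$, and its maps of orbits are the maps which are surjective on components. For the triple $\bb F$ of finite sets, $\bb F_n$ is Glasman's indexing category. Here is the main result in outline.

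\begin{thm}[Theorem \ref{thm:main}]
Let $n\geq1$ and let $\E$ be stable and presentable.
\begin{enumerate}
\item If $\C$ is $\Spc(\T)$ or $\Sp(\T)$, then
$\Exc_n(\C,\E)\simeq\Mack(\T_n,\E)$. This is symmetric monoidal when $\T$ is multiplicative and $\E=\Sp$.
\item Every pointed presentable $\C$ has a presentation $\Spc(\T)[W^{-1}]$. For any such presentation, $\Exc_n(\C,\E)$ is the category of Mackey functors on $\T_n$ whose geometric fixed points invert $W$ in each variable.
\item If $\C$ is the category of modules over a ring spectrum $R$, then
\[\Exc_n(\C,\E)\simeq\LMod_{NR}(\Mack(\bb F_n,\E)),\]
where $N$ is a symmetric monoidal norm functor. Allowing rings with many objects, this covers every compactly generated stable $\C$.
\item If $\C$ is the category of algebras in spaces over a unital operad $O$, then $\Exc_n(\C,\E)$ is the category of Mackey functors on spans of surjections labelled by $O$.
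\item If $\C$ and $\D$ are pointed and compactly generated, reduced $n$-excisive functors $\C\to\D$ are coalgebras in the reduced $\Sp(\D)$-valued Mackey functors of (2).
\end{enumerate}
\end{thm}

In (1) and (2), the Mackey functor attached to $F$ is given on orbits by
\[M_F([t_1\amalg\dots\amalg t_k])\simeq\cre_kF(t_1,\dots,t_k).\]
For instance, if $G$ is a finite group, then $n$-excisive functors on genuine $G$-spectra are Mackey functors on the category of finite $G$-sets with at most $n$ orbits and surjections.

One might hope for a statement as simple as (1) for every source. This is false: reduced $n$-excisive functors from $\bb Z$-modules to spectra are not the Mackey functors on any Burnside triple (Proposition \ref{prop:no}). Some correction is therefore needed, and (2) and (3) provide two. The case $R=\bb S$ of (3) also proves the formula for the inverse of Glasman's equivalence which is attributed to Schlank in the introduction of \cite{Gla16}. Applying (4) to the little $d$-cubes, we get a classification of polynomial functors on pointed spaces by their cross effects at $S^d$, for each $d\geq1$. These lie between the Dwyer--Rezk classification, at $d=0$, and Glasman's, at $d=\iy$.

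Each section supplies one part of the argument. Section \ref{sec:triples} constructs $\T_n$. Section \ref{sec:mobius} uses M\"obius inversion to identify arbitrary functors on a category of spans with Mackey functors. Section \ref{sec:calc} relates these to excisive functors. Sections \ref{sec:norm}, \ref{sec:operads} and \ref{sec:target} treat norms, operads and unstable targets, and Section \ref{sec:synth} assembles the main theorem.

Let us place this among earlier results. The functor $\phi$ of Section \ref{sec:triples}, the plan of restricting to a Burnside category, and the idea of a norm all come from \cite{Gla16}, where $\T=\bb F$. The monoidal statement for $\T=\bb F$ is due to \cite{BHK}, by a different method. That paper also proves a parametrized universal property, which we do not generalize, and reports a further approach to monoidality in progress by Nielsen. For abelian targets, the analogue of Glasman's theorem is \cite{BDFP}, and the analogue of (4) for set operads is due to Hartl, Pirashvili and Vespa \cite{HPV}. For $n=2$, (3) corresponds to the description of quadratic functors by modules over the Hill--Hopkins--Ravenel norm in \cite[\S3]{CDH}.

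Our M\"obius inversion extends Pirashvili's Dold--Kan theorem \cite{Pir,Wal}; a related passage to surjections appears for regular categories in \cite{Sno}. Propositions \ref{prop:degree} and \ref{prop:cont} are general forms of extension results in \cite{Gla16,BM,BGMN,Aro}. Part (5) follows the descent philosophy of Arone and Ching \cite{AC11,AC15}, who describe functors of spaces and spectra by coalgebra structures on their derivatives. Blans and Blom \cite{BB} announce a reconstruction theorem of that kind for differentiable categories. In (5) the comonad only accounts for the instability of the target, and it is the identity when the target is stable.

We end with conventions. ``Category'' means $\iy$-category, $\Spc$ is the category of spaces and $\F$ is the category of finite sets. The category $\E$ is always stable and presentable, and $n\geq1$. We write $\Exc_n(\C,\D)$ for the $n$-excisive functors which preserve filtered colimits, and $\Exc^*_n$ for the reduced ones. If $\C$ is compactly generated, these are the same as $n$-excisive functors on $\C^\omega$, for all the targets we use \cite[6.1.5.4]{HA}. The cross effect $\cre_kF(X_1,\dots,X_k)$ is the total fiber of the cube of projections out of $F(X_1\vee\dots\vee X_k)$. For a stable target it is also the total cofiber of the cube of inclusions. We use the following criterion several times.

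\begin{rec}[{\cite[4.7.3.16]{HA}}]\label{rec:monadic}
Let $G:\mb X\to\mb Y$ and $G':\mb X'\to\mb Y$ be conservative functors between cocomplete categories which preserve sifted colimits and have left adjoints $F$ and $F'$. A functor $U:\mb X\to\mb X'$ over $\mb Y$ is an equivalence if the induced map $F'\to UF$ is one.
\end{rec}

\section{Burnside triples and categories of surjections}\label{sec:triples}

For a small category $T$, let $\F_T\inc\Psh(T)$ be the full subcategory of finite coproducts of representables. We write $|X|$ for the number of components of $X\in\F_T$, and $U\inc X$ means that $U$ is a union of components. A map is \emph{surjective} if it is so on components. Sorting maps by their images gives
\begin{equation}\label{eq:image}
\Map(V,X)\simeq\coprod_{U\inc X}\Surj(V,U).
\end{equation}

\begin{dfn}
A \emph{Burnside triple} $\T=(T,L,R)$ consists of a small category $T$ and wide subcategories $L,R\inc\F_T$ such that:
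\begin{enumerate}
\item[(a)] a map in $L$ and a map in $R$ with the same target have a pullback, and their base changes lie in $L$ and $R$ respectively;
\item[(b)] $L$ and $R$ contain all summand inclusions and are closed under finite coproducts of maps;
\item[(c)] $R$ contains the fold maps $X\amalg X\to X$.
\end{enumerate}
It is \emph{semiadditive} if $L$ also contains the fold maps. It is \emph{multiplicative} if $\F_T$ has finite products and $L$ and $R$ are closed under products of maps.
\end{dfn}

Let $A(\T)$ be the effective Burnside category \cite[\S5]{Bar}. Its morphisms from $X$ to $Y$ are the spans $X\leftarrow Z\to Y$ with backward leg in $L$ and forward leg in $R$. Any functor preserving $L$, $R$ and the pullbacks in (a) induces a functor of Burnside categories.

Splitting the apex of a span over the summands of its source shows that $\amalg$ is the coproduct in $A(\T)$. The empty object is a zero object, and the projection $X\amalg Y\to X$ is the backward summand inclusion. If $\T$ is multiplicative, the product of $\F_T$ gives a symmetric monoidal structure on $A(\T)$ which distributes over coproducts. We put
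\[\Spc(\T)=\mc P_\Si(A(\T))=\Fun^\times(A(\T)^\op,\Spc).\]

Suppose that $\T$ is semiadditive. Then $A(\T)$ is semiadditive, and $\Map(X,Y)$ is the free commutative monoid on the space $\Conn(X,Y)$ of spans whose apex has one component. We put
\[\Sp(\T)=\Fun^\oplus(A(\T)^\op,\Sp),\qquad \Mack(\T,\E)=\Fun^\oplus(A(\T),\E).\]
The group completed Yoneda embedding $y:A(\T)\to\Sp(\T)$ induces an equivalence $\Fun^L(\Sp(\T),\E)\simeq\Mack(\T,\E)$, where $\Fun^L$ denotes colimit-preserving functors. On $\Mack(\T,\Sp)$, evaluation at $X$ is corepresented by the compact object
\[h_X=\Map(X,-)^{\mathrm{gp}},\qquad h_X(Y)\simeq\Si^\iy_+\Conn(X,Y).\]

\begin{exa}
If $\F_T$ has pullbacks, we may take $L=R=\F_T$. For $T=*$ we call this triple $\bb F$, and $\Sp(\bb F)\simeq\Sp$. If $T$ is a set with $r$ elements we get $\Sp^r$. If $T$ is the orbit category of a finite group $G$ we get genuine $G$-spectra \cite{GM,Bar}. These three triples are multiplicative.
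\end{exa}

\begin{exa}\label{exa:pres}
For any $T$, let $L$ be the summand inclusions and let $R=\F_T$. Restriction to $T$ gives a functor $\Spc(\T)\to\Psh(T)_*$. It takes the object represented by $X\in\F_T$ to $X_+$, because a span out of an orbit $t$ has apex $t$ or $\emptyset$. Since $\F_T$ generates $\Psh(T)$ under sifted colimits, Recollection \ref{rec:monadic} shows that $\Spc(\T)\simeq\Psh(T)_*$.

Every presentable category is a localization of some $\Psh(T)$ at a set of maps \cite[5.5.1.1]{HTT}. Passing to pointed objects, we see that every pointed presentable category has the form $\Spc(\T)[W^{-1}]$ for a set $W$.
\end{exa}

\begin{dfn}\label{def:phi}
Let $\T$ be a Burnside triple and $1\leq n\leq\iy$. Let $T_n$ be the category of objects $U\in\F_T$ with $0\leq|U|\leq n$ and surjections. We write $[U]$ for $U$ viewed as an orbit in $\F_{T_n}$. A map $\coprod_i[U_i]\to\coprod_j[V_j]$ is a family of surjections $U_i\to V_{j(i)}$. It belongs to $L_n$ if all of these belong to $L$, and likewise for $R_n$. Put $\T_n=(T_n,L_n,R_n)$.

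Let $\phi_n:\F_T\to\Psh(T_n)$ take $X$ to the presheaf $V\mapsto\Map_{\F_T}(V,X)$. By \eqref{eq:image} it lands in $\F_{T_n}$, and
\[\phi_nX\simeq\coprod_{U\inc X,\ |U|\leq n}[U].\]
For $m\geq n$, let $\tau:\F_{T_m}\to\F_{T_n}$ be restriction of presheaves. It deletes the orbits $[U]$ with $|U|>n$, and $\phi_n=\tau\phi_m$. We abbreviate $\phi_\iy$ to $\phi$.
\end{dfn}

\begin{lem}\label{lem:triple}
$\T_n$ is a semiadditive Burnside triple, and $\phi_n$ and $\tau$ induce functors of Burnside categories. If $\T$ is multiplicative, then so is $\T_n$, and $\phi_n:A(\T)\to A(\T_n)$ is symmetric monoidal.
\end{lem}

\begin{proof}
Conditions (b) and (c) and semiadditivity hold by construction. Pullbacks of presheaves distribute over coproducts, so it is enough to check (a) for $[U]\to[V]\leftarrow[U']$. A cone with vertex $[Z]$ is a map $Z\to U\times_VU'$ whose two projections are surjective. By \eqref{eq:image}, the pullback is $\coprod[Y]$, where $Y$ runs over the summands of $U\times_VU'$ which have at most $n$ components and surject onto $U$ and $U'$. Its projections lie in $L_n$ and $R_n$ by (a) and (b) for $\T$.

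The functors $\phi_n$ and $\tau$ preserve all limits which exist, and $\tau$ plainly preserves the two classes. For $f:X\to Y$ in $L$, the components of $\phi_nf$ are the maps $U\to f(U)$. Each is the base change of $U\to X\to Y$ along $f(U)\inc Y$, so it lies in $L$. The same applies to $R$.

In the multiplicative case $\phi_n(*)$ is terminal, and $[U]\times[U']$ is a summand of $\phi_n(U\times U')$ by the argument just given for pullbacks. The components of a product of two maps $f,g$ of orbits are thus components of $\phi_n(f\times g)$. So $\T_n$ is multiplicative, and $\phi_n$ is symmetric monoidal because it preserves products.
\end{proof}

\section{M\"obius inversion and truncation}\label{sec:mobius}

Fix a Burnside triple $\T$ and write $A=A(\T)$. The category $\E$ is the category of limit-preserving functors $\E^\op\to\Sp$. Additivity and vanishing on given objects are limit conditions. It therefore suffices to prove the equivalences in this section for $\E=\Sp$.

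\begin{thm}\label{thm:mobius}
The functor $\phi^*:\Mack(\T_\iy,\E)\to\Fun(A,\E)$ is an equivalence.
\end{thm}

\begin{proof}
It preserves limits and colimits. It is conservative because $[X]$ is a summand of $\phi X$. So it suffices to show that the unit of its adjunction with its left adjoint is an equivalence on the generators $\Si^\iy_+\Map_A(X,-)$. The left adjoint takes this generator to $h_{\phi X}$, and the unit at $Y$ is the map
\[\theta:\Si^\iy_+\Map_A(X,Y)\to\Map(\phi X,\phi Y)^{\mathrm{gp}}\simeq\Si^\iy_+\Conn(\phi X,\phi Y)\]
induced by $\phi$.

A map $[Z]\to\phi X$ is the same thing as a map $Z\to X$. The first lies in $L_\iy$ exactly when the second lies in $L$, and likewise for $R$. Hence
\[\Conn(\phi X,\phi Y)\simeq\Map_A(X,Y)=\coprod_{k\geq0}B_k,\]
where $B_k$ is the space of spans $X\leftarrow Z\to Y$ with $|Z|=k$. Thus $\theta$ is an endomorphism of $\bigoplus_k\Si^\iy_+B_k$.

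The functor $\phi$ takes a span with apex $Z$ to a span with apex $\coprod_{Z'\inc Z}[Z']$. So $\theta$ preserves the filtration by the sums $\bigoplus_{j\leq k}\Si^\iy_+B_j$. On the $k$th quotient it is computed by deleting the components with $|Z'|<k$. This leaves only $[Z]$, with its tautological maps to $\phi X$ and $\phi Y$. Hence $\theta$ induces the identity on each quotient. The filtration is exhaustive and bounded below, so $\theta$ is an equivalence.
\end{proof}

The next statement is \cite[Corollary 2.33]{Gla15} for epiorbital categories. The proof below does not need that hypothesis.

\begin{prop}\label{prop:trunc}
For $n\leq m\leq\iy$, the functor $\tau^*:\Mack(\T_n,\E)\to\Mack(\T_m,\E)$ is fully faithful. Its image consists of those $M$ with $M([U])=0$ whenever $|U|>n$. Its left adjoint is given by
\begin{equation}\label{eq:geom}
(\tau_!M)([V])\simeq\cofib\Big(\colim_{U\to V,\ n<|U|\leq m}M([U])\to M([V])\Big),
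\end{equation}
where the slice over $V$ is formed in the category of surjections in $R$.
\end{prop}

\begin{proof}
Write $\Map_L$ for spaces of surjections in $L$. Let $J$ be the category of objects $U\in T_m$ with $|U|>n$ and surjections in $L$. For $X\in T_n$, consider
\begin{equation}\label{eq:cofiber}
\colim_{U\in J_{/X}}h_{[U]}\to h_{[X]}\to\tau^*h_{[X]},
\end{equation}
where the slice is formed using $\Map_L$. The composite is uniquely null, since $\tau^*h_{[X]}$ vanishes on $J$. We claim that this is a cofiber sequence.

Evaluate at $[Y]$. Naturally for surjections in $L$, we have
\[\Conn([U],[Y])\simeq\colim_{Z\to Y}\Map_L(Z,U),\]
where the colimit is over the space of surjections $Z\to Y$ in $R$ with $Z\in T_m$. If $|Z|\leq n$, then $\Map_L(Z,U)$ is empty for every $U\in J$. If $|Z|>n$, then
\[\colim_{U\in J_{/X}}\Map_L(Z,U)\simeq\Map_L(Z,X),\]
because a presheaf on $J$ is the colimit of the representables over it. So the first map of \eqref{eq:cofiber} is the inclusion of the summand of $\Si^\iy_+\Conn([X],[Y])$ where $|Z|>n$. The second is the projection onto the summand where $|Z|\leq n$. This proves the claim.

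Let $\mb V$ be the category of Mackey functors which vanish on $J$. By \eqref{eq:cofiber}, $\tau^*h_{[X]}$ corepresents evaluation at $[X]$ on $\mb V$. Thus $\tau^*:\Mack(\T_n,\Sp)\to\mb V$ preserves colimits, takes a set of compact generators to a set of compact generators, and is fully faithful on them. It is an equivalence.

For the last claim, regard $M$ as a colimit-preserving functor $\Sp(\T_m)\to\E$. Then $\tau_!M$ is its composite with the restriction $\tau^*:\Sp(\T_n)\to\Sp(\T_m)$. Exchanging $L$ and $R$ in the proof of \eqref{eq:cofiber} gives a cofiber sequence $\colim y[U]\to y[V]\to\tau^*y[V]$. Applying $M$ gives \eqref{eq:geom}.
\end{proof}

Write $\Fun^{\leq n}(A,\E)$ for the category of functors with $\cre_{n+1}F=0$.

\begin{cor}\label{cor:degree}
The functor $\phi_n^*:\Mack(\T_n,\E)\to\Fun^{\leq n}(A,\E)$ is an equivalence. If $F=\phi_n^*M$ and $t_i\in T$, then $M([t_1\amalg\dots\amalg t_k])\simeq\cre_kF(t_1,\dots,t_k)$.
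\end{cor}

\begin{proof}
For $M\in\Mack(\T_\iy,\E)$ we have $(\phi^*M)(X)=\bigoplus_{U\inc X}M([U])$. The projection from $X$ to a summand $X'$ induces the projection onto the terms with $U\inc X'$. So $\cre_k(\phi^*M)(X_1,\dots,X_k)$ is the sum of the $M([U])$ over those $U\inc\coprod X_i$ which meet every $X_i$. In particular, $\cre_{n+1}\phi^*M=0$ if and only if $M([U])=0$ for all $|U|>n$. Now apply Theorem \ref{thm:mobius} and Proposition \ref{prop:trunc}.
\end{proof}

\section{Calculus by generators and relations}\label{sec:calc}

\begin{rec}[{\cite{Goo03}, \cite[\S6.1]{HA}}]\label{rec:layers}
Let $\C$ be pointed and presentable, and let $F\in\Exc_n(\C,\E)$. The functor $P_0F$ is constant at $F(0)$. For $k\geq1$, the symmetric functor $\partial_kF=\cre_kP_kF$ preserves colimits in each variable, and the fiber of $P_kF\to P_{k-1}F$ is
\[X\mapsto\partial_kF(X,\dots,X)_{h\Si_k}.\]
The constructions $P_k$ and $\partial_k$ commute with precomposition by functors which preserve finite colimits.
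\end{rec}

\begin{prop}\label{prop:degree}
Let $A$ be a small pointed category with finite coproducts. Restriction is an equivalence $\Exc_n(\mc P_\Si(A),\E)\to\Fun^{\leq n}(A,\E)$.
\end{prop}

\begin{proof}
Functors on $A$ are the same as functors on $\mc P_\Si(A)$ which preserve sifted colimits \cite[5.5.8.15]{HTT}. An object of $\Exc_n$ preserves sifted colimits because its layers do. It has $\cre_{n+1}=0$ because cubes of projections are strongly cocartesian.

Conversely, suppose that $F$ preserves sifted colimits and that $\cre_{n+1}F$ vanishes on $A$. Then $\cre_{n+1}F$ vanishes everywhere. A strongly cocartesian $(n+1)$-cube is generated by maps $X\to Y_i$ for $0\leq i\leq n$. By the bar resolution, each of these is a geometric realization of maps $X\to X\vee Z_i$ under $X$. So it suffices to show that $F$ takes the cubes $S\mapsto X\vee\bigvee_{i\in S}Z_i$ to cocartesian cubes.

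Let $G(Y)$ be the total cofiber of the $n$-cube $S\mapsto F(Y\vee\bigvee_{i\in S}Z_i)$, where $S\inc\{1,\dots,n\}$. The cofiber of $G(0)\to G(Y)$ is $\cre_{n+1}F(Y,Z_1,\dots,Z_n)=0$. Hence $G(X)\to G(X\vee Z_0)$ is an equivalence, as required.
\end{proof}

The following argument handles group completion and the passage to nonconnective objects in a single step.

\begin{prop}\label{prop:cont}
Let $u:\C\rightleftarrows\C':v$ be an adjunction between pointed presentable categories. Assume that:
\begin{enumerate}
\item[(i)] $v$ preserves filtered colimits;
\item[(ii)] the unit $Y\to vuY$ is an equivalence when $Y$ is a suspension;
\item[(iii)] a colimit-preserving functor $\C'\to\E$ which vanishes on the image of $u$ is zero.
\end{enumerate}
Then $u^*:\Exc_n(\C',\E)\to\Exc_n(\C,\E)$ is an equivalence, with inverse $F\mapsto P_n(Fv)$.
\end{prop}

\begin{proof}
By (i), $F\mapsto P_n(Fv)$ is a well-defined left adjoint of $u^*$. Its unit
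\[F\to P_n(Fv)u\simeq P_n(Fvu)\]
is obtained by applying $P_n$ to $F\to Fvu$. Recall that $P_nG=\colim_jT_n^jG$, where Goodwillie's $T_nG(Y)$ is a limit of values of $G$ on finite wedges of copies of $\Si Y$. By (ii), $F\to Fvu$ becomes an equivalence after one application of this construction. So the unit is an equivalence.

It remains to see that $u^*$ is conservative. If $Gu=0$, then $G(0)=0$ and $\partial_kG(u-,\dots,u-)=0$ for all $k$. Applying (iii) to one variable at a time gives $\partial_kG=0$. Hence $G=0$.
\end{proof}

\begin{cor}\label{cor:span}
Let $\C=\Spc(\T)$, or let $\T$ be semiadditive and $\C=\Sp(\T)$. Then restriction to $A(\T)$ and $\phi_n^*$ give equivalences
\[\Exc_n(\C,\E)\simeq\Fun^{\leq n}(A(\T),\E)\simeq\Mack(\T_n,\E).\]
\end{cor}

\begin{proof}
The first case is Proposition \ref{prop:degree} together with Corollary \ref{cor:degree}. For the second, apply Proposition \ref{prop:cont} with $v=\Om^\iy:\Sp(\T)\to\Spc(\T)$. Condition (i) is clear, and (iii) holds because the $yX$ generate $\Sp(\T)$ under colimits and desuspensions. Since $\T$ is semiadditive, $\Spc(\T)$ is the category of additive presheaves of commutative monoids. Its colimits are objectwise, and the unit is objectwise group completion. The suspension of a commutative monoid is connected, hence grouplike, which gives (ii).
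\end{proof}

We now impose relations on the source.

\begin{dfn}\label{def:W}
Let $M\in\Mack(\T_n,\E)$ and $1\leq k\leq n$, and form $\tau_!M\in\Mack(\T_k,\E)$. The \emph{$k$th geometric fixed point functor} $\Phi^kM:\Spc(\T)^k\to\E$ is the extension by sifted colimits of $\cre_k(\phi_k^*\tau_!M):A(\T)^k\to\E$. On orbits $t_1,\dots,t_k$, it is the cofiber \eqref{eq:geom} for $V=t_1\amalg\dots\amalg t_k$, with the colimit over $k<|U|\leq n$.

For a set $W$ of maps in $\Spc(\T)$, let $\Mack_W(\T_n,\E)$ be the full subcategory of those $M$ for which $\Phi^kM(w,t_2,\dots,t_k)$ is an equivalence for all $1\leq k\leq n$, $w\in W$ and $t_i\in T$.
\end{dfn}

\begin{prop}\label{prop:W}
Restriction along the localization $\lambda:\Spc(\T)\to\C=\Spc(\T)[W^{-1}]$ induces an equivalence $\Exc_n(\C,\E)\simeq\Mack_W(\T_n,\E)$.
\end{prop}

\begin{proof}
Restriction identifies functors on $\C$ with functors which invert all $\lambda$-equivalences. Every filtered diagram in $\C$ lifts along $\lambda$. So does every strongly cocartesian cube, by lifting its initial edges and taking pushouts. Hence $G$ lies in $\Exc_n$ if and only if $G\lambda$ does.

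Let $F\in\Exc_n(\Spc(\T),\E)$ correspond to $M$. Then $P_kF$ corresponds to $\tau_!M$, since $P_k$ and $\tau_!$ are left adjoint to corresponding inclusions. Thus $\partial_kF\simeq\Phi^kM$. If $F=G\lambda$, then $\partial_kF=\partial_kG(\lambda-,\dots,\lambda-)$, so $M\in\Mack_W$.

Conversely, let $M\in\Mack_W$. The functor $\partial_kF$ is symmetric and preserves colimits in each variable, and $T$ generates $\Spc(\T)$ under colimits. So in each variable $\partial_kF$ inverts $W$, and hence all $\lambda$-equivalences. Every layer of $F$ then inverts $\lambda$-equivalences, and so does $F$.
\end{proof}

\section{Norms and stable sources}\label{sec:norm}

Let $\T$ and $\C$ be as in Corollary \ref{cor:span}, and write $A=A(\T)$.

\begin{dfn}
The \emph{norm} $N:\C\to\Sp(\T_n)$ is the $n$-excisive functor corresponding to the Mackey functor $y:A(\T_n)\to\Sp(\T_n)$. That is, it is the unique object of $\Exc_n(\C,\Sp(\T_n))$ whose restriction to $A$ is
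\[X\mapsto y\phi_nX=\bigoplus_{U\inc X,\ |U|\leq n}y[U].\]
\end{dfn}

Corollary \ref{cor:span} now says that $N$ is the universal $n$-excisive functor:
\begin{equation}\label{eq:universal}
N^*:\Fun^L(\Sp(\T_n),\E)\xrightarrow{\ \sim\ }\Exc_n(\C,\E).
\end{equation}

\begin{prop}\label{prop:monoidal}
If $\T$ is multiplicative, then both the equivalence $\Exc_n(\C,\Sp)\simeq\Mack(\T_n,\Sp)$ and the norm are symmetric monoidal for Day convolution.
\end{prop}

\begin{proof}
We use twice that a symmetric monoidal localization is determined, as a symmetric monoidal functor, by the class of maps it inverts \cite[4.1.7.4]{HA}. Note that $A\to\C^\omega$ and $\phi_n$ are symmetric monoidal.

For Day convolution on $\Fun(B,\Sp)$, the internal hom from the functor corepresented by $b$ to $F$ is $F(b\ot-)$. This operation preserves $n$-excisive functors on $\C^\omega$ and additive functors on $A(\T_n)$. So the localizations onto these subcategories are symmetric monoidal. Composing them with left Kan extension gives symmetric monoidal left adjoints
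\[\Exc_n(\C,\Sp)\longleftarrow\Fun(A,\Sp)\longrightarrow\Mack(\T_n,\Sp).\]
By Corollary \ref{cor:span}, their right adjoints are fully faithful and have the same image. This proves the first claim.

For the second, let $\mb U$ be the quotient of $\Fun((\C^\omega)^\op,\Sp)$ by the localizing subcategory generated by the total cofibers of the Yoneda images of strongly cocartesian $(n+1)$-cubes. This subcategory is a tensor ideal, since tensoring with an object of $\C^\omega$ preserves such cubes. So $\C^\omega\to\mb U$ is symmetric monoidal, and by construction it induces $\Fun^L(\mb U,\E)\simeq\Exc_n(\C,\E)$. Consider the symmetric monoidal left adjoints
\[\mb U\longleftarrow\Fun(A^\op,\Sp)\longrightarrow\Sp(\T_n).\]
On applying $\Fun^L(-,\E)$, both become the inclusion $\Fun^{\leq n}(A,\E)\inc\Fun(A,\E)$. So both are the quotient by the localizing subcategory generated by the $(n+1)$st cross effects of the Yoneda embedding. Hence $\mb U\simeq\Sp(\T_n)$ as symmetric monoidal categories. The resulting functor $\C^\omega\to\Sp(\T_n)$ is $n$-excisive and extends $y\phi_n$, so its extension by filtered colimits is $N$.
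\end{proof}

For the rest of this section we take $\T=\bb F$ and write $\mb M=\Sp(\bb F_n)$. The norm is then a symmetric monoidal functor $N:\Sp\to\mb M$. The category $\mb M$ acts on $\Mack(\bb F_n,\E)=\Fun^L(\mb M,\E)$, with $(yX\ot M)(Y)=M(Y\times X)$.

\begin{rec}
Let $\mb V$ be presentably symmetric monoidal and let $\R$ be a small $\mb V$-enriched category. Write $\RMod_\R(\mb V)$ for the category of enriched presheaves. The evaluations $e_c$ at objects $c\in\R$ are jointly conservative and preserve limits and colimits. Their left adjoints are $f_c(v)=v\ot\R(-,c)$. For a presentable $\mb V$-module $\mb X$, colimit-preserving $\mb V$-linear functors $\RMod_\R(\mb V)\to\mb X$ are the same as left $\mc R$-modules $M$ in $\mb X$, by $M\mapsto-\ot_\R M$. See \cite[4.8.4.1]{HA} for one object and \cite[\S6]{Hin} in general.

If $\C$ is stable and $\R$ is the spectral category on a set of compact generators, then $\C\simeq\RMod_\R(\Sp)$; see \cite{SS} and \cite[7.1.2.1]{HA}.
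\end{rec}

\begin{thm}\label{thm:norm}
Let $\C$ be a compactly generated stable category. Let $\R$ be the spectral category on either a single compact generator, or a set of compact generators closed under finite direct sums. Then
\[\Exc_n(\C,\E)\simeq\LMod_{N\R}(\Mack(\bb F_n,\E)).\]
The module attached to $F$ takes $c\in\R$ to the Mackey functor $[U]\mapsto\cre_{|U|}F(c,\dots,c)$. The functor attached to $M$ is
\[X\mapsto(NX\ot_{N\R}M)([\emptyset]\amalg[\angs1]),\]
where $\angs1$ is a one-element set.
\end{thm}

\begin{proof}
Since $N$ is monoidal, applying it objectwise gives a functor
\[\tilde N:\C=\RMod_\R(\Sp)\to\mb X:=\RMod_{N\R}(\mb M)\]
with $Ne_c\simeq e_c\tilde N$. It is therefore $n$-excisive and preserves filtered colimits. The mate $f_cN\to\tilde Nf_c$ is also an equivalence, since its value at $c'$ is the map $NK\ot N\R(c',c)\to N(K\ot\R(c',c))$. So the square
\[
\begin{array}{ccc}
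\Fun^L(\mb X,\E)&\xrightarrow{\ \tilde N^*\ }&\Exc_n(\C,\E)\\[2pt]
{\scriptstyle(f_c^*)}\big\downarrow&&\big\downarrow{\scriptstyle(f_c^*)}\\[2pt]
\prod_c\Fun^L(\mb M,\E)&\xrightarrow{\ N^*\ }&\prod_c\Exc_n(\Sp,\E)
\end{array}
\]
commutes. The bottom map is an equivalence by \eqref{eq:universal}. We check the hypotheses of Recollection \ref{rec:monadic}.

Both vertical functors preserve colimits, and both have the left adjoint $(G_c)\mapsto\bigoplus_cG_ce_c$. The comparison between these left adjoints is induced by $Ne_c\simeq e_c\tilde N$, so it is an equivalence. The left vertical functor is conservative because free modules generate $\mb X$.

For the right one, suppose that $Ff_c=0$ for all $c$. Then $F(0)=0$ and $\partial_kF(c,\dots,c)=0$ for all $k$ and $c$. By the hypothesis on $\R$, any objects $c_1,\dots,c_k\in\R$ are retracts of a single $c\in\R$. So $\partial_kF(c_1,\dots,c_k)=0$. Since $\R$ generates, $\partial_kF=0$ for all $k$, and $F=0$.

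Thus $\tilde N^*$ is an equivalence. Finally, evaluation at the unit of $\mb M$ identifies $\mb M$-linear colimit-preserving functors $\mb X\to\Fun^L(\mb M,\E)$ with $\Fun^L(\mb X,\E)$. The former are the left $N\R$-modules in $\Mack(\bb F_n,\E)$. The first formula follows from the square. The second follows because the unit is $y\phi_n\angs1=y([\emptyset]\amalg[\angs1])$.
\end{proof}

The empty object is isolated in $T_n$. So in Corollary \ref{cor:span}, the reduced functors are again the Mackey functors on a triple, namely the one obtained by omitting $[\emptyset]$. This cannot hold for all sources.

\begin{prop}\label{prop:no}
Let $R$ be a nonzero ring spectrum such that $R\ot Z=0$ for some nonzero spectrum $Z$; for example, $R=H\bb Z$ and $Z=K(1)$. Then $\Exc_n^*(\RMod_R,\Sp)$ is not equivalent to $\Mack(\T,\Sp)$ for any semiadditive Burnside triple $\T$.
\end{prop}

\begin{proof}
For $F\in\Exc_n^*$ we have $\partial_kF(X_1,\dots,X_k)\ot Z\simeq\partial_kF(X_1\ot Z,X_2,\dots,X_k)=0$. So $F\ot Z=0$ for every object of this nonzero category. On the other hand, if $\Mack(\T,\Sp)\neq0$ there is an orbit $t$, and $(h_t\ot Z)(t)=\Si^\iy_+\Conn(t,t)\ot Z$ has $Z$ as a retract. An equivalence would commute with tensoring by $Z$.
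\end{proof}

\section{Operads and labelled spans}\label{sec:operads}

Let $O$ be a one-colored simplicial operad which is unital, meaning that $O(\emptyset)=*$. A \emph{label} on a map $f:Z\to S$ of finite sets is a simplex of $O(f)=\prod_{s\in S}O(f^{-1}s)$. Labels compose by operadic composition.

Suppose that $f':Z'\to S'$ maps to $f$ by a commutative square which is injective on each fiber. Then a label on $f$ induces a label on $f'$, by inserting the constant into the unused inputs. This respects identities and pasting of squares. It also respects composition of labels, because an operation with the constant in every input is again the constant. A label on a map in the category underlying $\bb F_n$ is a label on each of its component surjections. By the description of pullbacks in Lemma \ref{lem:triple}, labels can be pulled back both in $\bb F$ and in $\bb F_n$.

\begin{dfn}
A $k$-simplex of $A(\bb F)$ or $A(\bb F_n)$ is a diagram $(X_{ij})_{0\leq i\leq j\leq k}$ of pullback squares. A \emph{labelling} of it is a label on each backward map, compatible with identities, composition, and pullback along forward maps. Take the homotopy colimit of the simplicial sets of labellings over the groupoid of $k$-simplices. As $k$ varies, this gives a simplicial space.

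Every backward map is a composite of pullbacks of the maps $X_{i,i+1}\to X_{ii}$, and a labelling is freely determined by its values on these $k$ maps. So the simplicial space is a Segal space. We write $A_O$ and $A_{O,n}$ for the associated categories \cite{Rez}, and put $\Mack_O(\bb F_n,\E)=\Fun^\oplus(A_{O,n},\E)$.
\end{dfn}

In both categories, $\Map(X,Y)$ is the colimit of $O(f)$ over the groupoid of spans $X\xleftarrow{f}Z\to Y$. As before, $A_O$ is pointed with coproduct $\amalg$. In $A_{O,n}$ the components of the apex are labelled independently. Hence $A_{O,n}$ is semiadditive, and its mapping spaces are free commutative monoids on spaces $\Conn(X,Y)$ of connected labelled spans. The functors $\tau$ and $\phi_n$ lift to labelled spans, since a label on $f$ induces labels on the maps $Z'\to f(Z')$ for $Z'\inc Z$.

\begin{thm}\label{thm:operad}
There is an equivalence $\Exc_n(\Alg_O(\Spc),\E)\simeq\Mack_O(\bb F_n,\E)$. It takes $F$ to its cross effects at the free algebra on one generator.
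\end{thm}

\begin{proof}
The spans with injective forward leg form a subcategory of $A_O^\op$, which is the category of operators of $O$. Restriction to it gives a functor $\mc P_\Si(A_O)\to\Alg_O(\Spc)$ over $\Spc$. The object represented by $S$ goes to
\[\Map_{A_O}(\angs1,S)\simeq\coprod_k(O(k)\times S^k)_{h\Si_k},\]
the free algebra on $S$. By Recollection \ref{rec:monadic}, this functor is an equivalence. In view of Proposition \ref{prop:degree}, it remains to prove Corollary \ref{cor:degree} for labelled spans.

Labels enter Section \ref{sec:mobius} in two places. In Theorem \ref{thm:mobius} we need $\Conn(\phi X,\phi Y)\simeq\Map_{A_O}(X,Y)$. This holds because $O(\emptyset)=*$, so that a label on $f:Z\to X$ is the same as a label on $Z\to f(Z)$. The top component $[Z]$ of $\phi Z$ carries this same label, so $\theta$ is again the identity on associated graded objects.

In Proposition \ref{prop:trunc}, we replace the surjections in $L$ by the category of labelled surjections, so that $\Map_L(Z,U)=\coprod_{f:Z\twoheadrightarrow U}O(f)$. Then $\Conn([U],[Y])$ is the colimit of $\Map_L(Z,U)$ over the groupoid of unlabelled surjections $Z\to Y$. This is the formula used to prove \eqref{eq:cofiber}, and so $\tau^*$ is fully faithful with the stated image. The computation of cross effects uses only summand inclusions with identity labels, and is unchanged.
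\end{proof}

\begin{cor}\label{cor:Ed}
Let $1\leq d<\iy$ and let $\bb E_d$ be the little $d$-cubes operad. The cross effects $\cre_kF(S^d,\dots,S^d)$ are the values of an equivalence
\[\Exc_n(\Spc_*,\E)\simeq\Mack_{\bb E_d}(\bb F_n,\E).\]
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:cont} to $B^d:\Alg_{\bb E_d}(\Spc)\rightleftarrows\Spc_*:\Om^d$. Condition (i) is clear. The functor $\pi_0$ to discrete algebras is a left adjoint, so the suspension of an algebra is connected. Thus (ii) follows from May's recognition theorem for connected algebras \cite{May}. Finally, $B^d$ takes the free algebra on one generator to $S^d$. A colimit-preserving functor $\Spc_*\to\E$ which kills $S^d$ also kills $S^0$, which gives (iii).
\end{proof}

\section{Unstable targets}\label{sec:target}

In this section $\C$ and $\D$ are pointed and compactly generated, and $\Sp(\D)$ is the stabilization of $\D$. We regard all functors on $\C$ as functors on $\C^\omega$, so that their limits are pointwise.

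Recall from \cite[\S6.1.2]{HA} that a reduced $\D$-valued functor $F$ has natural fiber sequences
\[P_jF\to P_{j-1}F\to\Om^\iy\Si\,\bb D_jF,\]
where $\bb D_jF$ is a $j$-homogeneous functor to $\Sp(\D)$. The construction $\bb D_j$ preserves finite limits. So for a map of reduced functors, the following are equivalent: it is a $P_j$-equivalence; it is a $\bb D_k$-equivalence for all $k\leq j$; its fiber is killed by $P_j$. The layer $\bb D_kF$ is determined by the symmetric multilinear functor $\partial_kF=\cre_k\bb D_kF$. For a stable target, this is the multilinearization of $\cre_kF$ \cite[6.1.3.23]{HA}.

For spaces and spectra, the next lemma is due to Arone and Ching \cite{AC11}.

\begin{lem}\label{lem:compose}
Let $F:\C^\omega\to\D$ and $G:\D\to\D'$ be reduced, with $\D'$ pointed and compactly generated. Then $GF\to(P_jG)F$ is a $P_j$-equivalence.
\end{lem}

\begin{proof}
By Goodwillie's construction of $P_j$, it suffices to treat the first stage $GF\to(T_jG)F$. Let $\mb B$ be the category of diagrams $(X\to X_s)_{0\leq s\leq j}$ in $\C^\omega$. Let $H:\mb B\to\D'$ be the total fiber of $G$ on the strongly cocartesian cube generated by the maps $FX\to FX_s$. The fiber of our map is the restriction of $H$ along $X\mapsto(X\to0)_s$, which preserves finite colimits. So it suffices to show that $\partial_kH=0$ for $k\leq j$.

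Let $\mb B_s\inc\mb B$ consist of the diagrams for which $X\to X_s$ is an equivalence. It is closed under finite colimits and $H$ vanishes on it. Hence $\partial_kH$ vanishes on $\mb B_s^k$. Now $\mb B$ is generated under finite colimits by the constant diagrams and the diagrams whose only nonzero entry is a single $X_s$. There are $j+1$ indices, so any $k\leq j$ of these generators lie in a common $\mb B_s$. By multilinearity, $\partial_kH=0$.
\end{proof}

Put $\Lambda_jF=P_j(\Si^\iy F)$.

\begin{lem}\label{lem:layers}
For reduced $F$, the map $\bb D_jF\to\bb D_j\Lambda_jF$ is a finite composite of natural maps whose fibers are $\Psi_i(\Lambda_{j-1}F)$, for $2\leq i\leq j$. Here $\Psi_i$ is an $i$-excisive functor from $\Exc^*_{j-1}(\C,\Sp(\D))$ to the category of $j$-homogeneous functors.
\end{lem}

\begin{proof}
Let $I$ be the identity of $\D$. Then $P_1I=\Om^\iy\Si^\iy$, and the $i$th layer of $I$ is
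\[Y\mapsto\Om^\iy\big(\beta_i(\Si^\iy Y,\dots,\Si^\iy Y)_{h\Si_i}\big),\]
where $\beta_i:\Sp(\D)^i\to\Sp(\D)$ is symmetric and preserves colimits in each variable. Put
\[\Psi_i(G)=\bb D_j\big(\beta_i(G,\dots,G)_{h\Si_i}\big).\]
This is $i$-excisive in $G$, being a colimit of diagonals of functors which are exact in $i$ variables. Apply $\bb D_j(-\circ F)$ to the tower $P_jI\to\dots\to P_1I$. By Lemma \ref{lem:compose}, this gives a factorization of our map with fibers $\Psi_i(\Si^\iy F)$.

It remains to show that $\Psi_i(G)\simeq\Psi_i(P_{j-1}G)$ for $G$ reduced and $i\geq2$. Change one variable at a time. It is then enough to show that $P_j$ kills
\[H(X_1,\dots,X_i)=\beta_i(G_1X_1,\dots,G_iX_i),\]
as a functor on $(\C^\omega)^i$, when all the $G_a$ are reduced and one is killed by $P_{j-1}$. Evaluate $\partial_kH$, for $k\leq j$, on objects which each lie in a single factor, with $k_a$ of them in the $a$th. The result is $\beta_i(\partial_{k_1}G_1,\dots,\partial_{k_i}G_i)$, where $\partial_0G_a=0$. Since $i\geq2$, either some $k_a=0$ or every $k_a<j$. In both cases the result is zero. These objects generate $(\C^\omega)^i$ under finite coproducts, so $\partial_kH=0$.
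\end{proof}

Call an augmented cosimplicial object of a stable category \emph{rapid} if it lies in the thick subcategory generated by the split ones. Rapid objects are limit diagrams. We use \cite[Proposition 2.15 and Lemma 2.21]{BGMN}: if an $i$-excisive functor between stable categories takes an additive subcategory into a stable subcategory $\mb Y$, then it takes the stable subcategory this generates into $\mb Y$. All functors preserve split objects and retracts. Hence $i$-excisive functors preserve rapid objects.

\begin{thm}\label{thm:target}
The functor $\Lambda_n:\Exc_n^*(\C,\D)\to\Exc_n^*(\C,\Sp(\D))$ is comonadic. The comonad is $G\mapsto P_n(Q\circ G)$, where $Q=P_n(\Si^\iy\Om^\iy)$.
\end{thm}

\begin{proof}
The right adjoint is composition with $\Om^\iy$, and the formula for the comonad follows from Lemma \ref{lem:compose}. If $\Lambda_nf$ is an equivalence, then so is $\Lambda_jf=P_j\Lambda_nf$ for $j\leq n$. By Lemma \ref{lem:layers}, so is each $\bb D_jf$. Thus $\Lambda_n$ is conservative. By the Barr--Beck theorem \cite[4.7.3.5]{HA}, it remains to show that $\Lambda_n$ preserves $F^{-1}=\Tot F^\bullet$ whenever $\Lambda_nF^\bullet$ admits a splitting.

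In that case every $\Lambda_jF^\bullet$ with $j\leq n$ admits a splitting. By Lemma \ref{lem:layers}, $\bb D_jF^\bullet$ is a finite extension of cosimplicial $j$-homogeneous functors which admit splittings. So its limit cone is rapid. Its limit $H_j$ is $j$-homogeneous, since the limit of a split object is a retract of its zeroth term.

The functors $\Tot P_jF^\bullet$ form a finite tower from $F^{-1}$ to $0$, with fibers $\Om^\iy H_j$. Applying the left exact functor $\bb D_j$ shows that the canonical map $\bb D_jF^{-1}\to H_j$ is an equivalence. So, writing $F_+^\bullet$ for the augmented object, $\bb D_jF_+^\bullet$ is rapid.

We finish by proving that $\Lambda_jF_+^\bullet$ is rapid, by induction on $j\leq n$. For $j=0$ it is zero. If $\Lambda_{j-1}F_+^\bullet$ is rapid, then so are its images under the $\Psi_i$. By Lemma \ref{lem:layers}, $\bb D_j\Lambda_jF_+^\bullet$ is rapid. This is the fiber of $\Lambda_jF_+^\bullet\to\Lambda_{j-1}F_+^\bullet$, so $\Lambda_jF_+^\bullet$ is rapid too. In particular $\Lambda_nF_+^\bullet$ is a limit diagram.
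\end{proof}

\section{Synthesis}\label{sec:synth}

We can now state the classification in full.

\begin{thm}\label{thm:main}
Let $1\leq n<\iy$ and let $\E$ be stable and presentable.
\begin{enumerate}
\item Let $\T$ be a Burnside triple. Let $\C=\Spc(\T)$, or let $\T$ be semiadditive and $\C=\Sp(\T)$. Then $\Exc_n(\C,\E)\simeq\Mack(\T_n,\E)$. If $\T$ is multiplicative and $\E=\Sp$, the equivalence is symmetric monoidal for Day convolution.
\item Every pointed presentable $\C$ has the form $\Spc(\T)[W^{-1}]$. For every such presentation, $\Exc_n(\C,\E)\simeq\Mack_W(\T_n,\E)$.
\item If $\C$ is stable and compactly generated, and $\R$ is as in Theorem \ref{thm:norm}, then $\Exc_n(\C,\E)\simeq\LMod_{N\R}(\Mack(\bb F_n,\E))$.
\item If $O$ is a one-colored unital simplicial operad, then $\Exc_n(\Alg_O(\Spc),\E)\simeq\Mack_O(\bb F_n,\E)$.
\item Let $\C=\Spc(\T)[W^{-1}]$ and $\D$ be pointed and compactly generated. Then $\Exc_n^*(\C,\D)$ is the category of coalgebras for a comonad $K$ on the category of $M\in\Mack_W(\T_n,\Sp(\D))$ with $M([\emptyset])=0$. Its underlying functor is
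\[K(M)=\tau_!\,(\phi^*)^{-1}(Q\circ\phi_n^*M),\qquad Q=P_n(\Si^\iy\Om^\iy):\Sp(\D)\to\Sp(\D).\]
\end{enumerate}
\end{thm}

\begin{proof}
The equivalence in (1) is the composite
\[\Mack(\T_n,\E)\xrightarrow{\ \phi^*\tau^*\ }\Fun^{\leq n}(A(\T),\E)\longrightarrow\Exc_n(\Spc(\T),\E),\]
where the second arrow is extension by sifted colimits. In the stable case it is followed by $F\mapsto P_n(F\Om^\iy)$. The table records why each step is an equivalence onto the stated image.
\begin{center}
\begin{tabular}{|l|l|}
\hline
\textbf{Step}&\textbf{Proof}\\ \hline
Extension by zero, $\tau^*$&Proposition \ref{prop:trunc}\\ \hline
Summation over subobjects, $\phi^*$&Theorem \ref{thm:mobius}, Corollary \ref{cor:degree}\\ \hline
Extension by sifted colimits&Proposition \ref{prop:degree}\\ \hline
$F\mapsto P_n(F\Om^\iy)$&Proposition \ref{prop:cont}, Corollary \ref{cor:span}\\ \hline
\end{tabular}
\end{center}
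Monoidality is Proposition \ref{prop:monoidal}. Part (2) is Example \ref{exa:pres} with Proposition \ref{prop:W}. Parts (3) and (4) are Theorems \ref{thm:norm} and \ref{thm:operad}.

For (5), combine Theorem \ref{thm:target} with (2) for $\E=\Sp(\D)$. To identify $K$ we may take $W=\emptyset$, since restriction along the localization commutes with $P_n$ and with postcomposition. Let $G$ correspond to $M$. Both $G$ and $Q$ preserve sifted colimits, so $Q\circ G$ is the extension by sifted colimits of $Q\circ\phi_n^*M$. It therefore corresponds to the Mackey functor $(\phi^*)^{-1}(Q\circ\phi_n^*M)$ on $\T_\iy$. On such functors $P_n$ corresponds to $\tau_!$, as they are left adjoint to corresponding inclusions.
\end{proof}

\begin{rem}
For $\D=\Spc_*$, the functor $Q$ in (5) is itself a value of the norm: $Q(X)\simeq(NX)([\angs1])$. Indeed, by \eqref{eq:universal} and the Yoneda lemma, both sides corepresent $F\mapsto\cre_1F(\bb S)$ on $\Exc_n(\Sp,\Sp)$. So for functors to pointed spaces, the underlying functor of $K$ is built entirely from $\phi$, $\tau$ and $N$.
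\end{rem}

\end{document}
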